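# A ripplon-insensitive orbital transition for strong coupling of an electron on helium to a microwave photon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single electron on superfluid helium has been strongly coupled to a microwave photon, with a cooperativity of 32 limited by motional decoherence of 61–75 MHz. Here we show theoretically how to remove this limit. In a circular dot and a perpendicular magnetic field, two counter-circulating orbits have the same charge density, so neither ripplons nor stray charges shift their splitting at first order. We sum the remaining two-ripplon amplitude over all orbital states and bound the leading-order dephasing rate by 0.11 MHz, under conditions that give the usual transition a 69 MHz width. Quadrupole electrodes 120 nm below the electron couple the pair to the existing resonator with $g/2\pi\geq137$ MHz. If the measured energy relaxation time is retained, the predicted cooperativity is $10^4$.

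---

Electrons floating on superfluid helium move over a surface with no lattice defects or nuclear spins, and are long-standing candidates for charge and spin qubits [1,2]. A leading scheme for measuring and connecting them couples the electron's motion to a superconducting resonator [3]. It needs a coupling rate $g$ well above both the resonator linewidth $\kappa$ and the motional decoherence rate $\Gamma_2$.

Koolstra *et al.* [4] recently reached this regime. They measured $g/2\pi=118$ MHz, $\kappa/2\pi=23$ MHz and $\Gamma_2/2\pi=75$ MHz, giving a cooperativity $\mathcal C=4g^2/\kappa\Gamma_2\simeq32$. Their lowest $\Gamma_2/2\pi$ was 61 MHz. To our knowledge these are the best figures for a single electron on helium. The energy relaxation time reached $T_1=0.76\ \mu$s, so nearly all the decoherence was pure dephasing. They attributed it either to ripplons, the quantized capillary waves of the surface, or to fluctuating stray charges.

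Ripplons alone can produce a width of this size. In an isotropic dot with pressing field $E_\perp$, they give the dipole transition an rms width [5,6]

$$\gamma_0=\left(\frac{3e^2E_\perp^2k_BT}{32\pi\hbar^2\sigma}\right)^{1/2},\tag{1}$$

where $\sigma$ is the surface tension. At 7 mK and 1 kV/cm, our benchmark conditions, $\gamma_0/2\pi=69$ MHz. Dykman and Pollanen [6] showed that a narrow zero-ripplon line survives with weight $e^{-\bar W}$. Their formula gives $\bar W\approx6$ at the benchmark, and $\bar W$ remains nonzero even at $E_\perp=0$.

Here we show that a different transition has $\bar W=0$ at every pressing field and temperature, and can still be coupled to a photon as strongly as in Ref. [4]. It connects the two $p$ orbitals of a circular dot. This encoding is due to Caporaletti and Kestner [7], who proposed it for silicon. They noted the identical charge distributions, the cyclotron splitting and the suppression of charge noise by a magnetic field (see also Ref. [8]). Quadrupole coupling to a resonator has been proposed and observed in triple dots [9,10]. Our contributions are the ripplon theory of this transition, for which no multipole expansion is adequate, and its coupling to a resonator in closed form. All results are analytical predictions, and we report no measurements or simulations.

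The proposed device is a flat electrode plane covered by helium, with the electron at height $d$ above the metal. A disk in the plane is divided into four quadrants. Opposite quadrants are joined, and the two pairs terminate the two arms of the resonator of Ref. [4]. A common DC bias creates a circular trap $U(r)$. In a perpendicular field $B$, with $\omega_c=eB/m_e$, the in-plane Hamiltonian is

$$H_e=\frac{p^2}{2m_e}+U(r)+\frac{m_e\omega_c^2r^2}{8}+\frac{\omega_c}{2}L_z .\tag{2}$$

The radial equation depends only on the square of the angular momentum. The lowest states with $L_z=\pm\hbar$, written $|\pm\rangle$, therefore share one radial function. They are split by exactly $\hbar\omega_c$ for any $U(r)$, which is Larmor's theorem. Resonance with the mode at $\omega_r/2\pi=7.162$ GHz requires $B=0.256$ T.

Equal densities imply that

$$\langle+|V(\mathbf r)|+\rangle=\langle-|V(\mathbf r)|-\rangle\tag{3}$$

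for every potential $V$, including one that contains operators of the environment. This covers ripplons of all wavelengths, helium phonons and stray charges. The diagonal coupling responsible for $\gamma_0$ and $\bar W$ is thus proportional to the identity and causes no dephasing, however strong it is. In a circular trap no dipole-allowed transition has this property (Supplementary Text, S1).

We next find the coupling to the resonator. For a harmonic trap of frequency $\omega_0$, define $\Omega=(\omega_0^2+\omega_c^2/4)^{1/2}$ and the orbit radius $\lambda=(\hbar/m_e\Omega)^{1/2}$. The quadrupolar field of the quadrants drives $|-\rangle\leftrightarrow|+\rangle$ with (S2)

$$g\geq\frac{eV_0}{\pi\hbar}\,\frac{\lambda^2}{2d^2+3\lambda^2},\tag{4}$$

where $V_0=28.6\ \mu$V is the zero-point voltage between the arms. We choose $\Omega=7\omega_c/6$, so that $\lambda=47$ nm and every other orbital level is at least $\Delta=\omega_c/3=2\pi\times2.4$ GHz from both states. For $d=120$ nm, Eq. (4) gives $g/2\pi\geq137$ MHz. The resonant interaction conserves the number of orbital quanta, so the pair acts as a two-level atom even in a harmonic trap.

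Ripplons can still dephase the pair by scattering through virtual orbital states. The difference between the scattering amplitudes of $|+\rangle$ and $|-\rangle$ can be summed over all such states (S3). For $0\leq E_\perp\leq1$ kV/cm, including the polarization coupling, the resulting golden-rule rate obeys (S4)

$$\Gamma_\varphi\leq16.4\,\frac{\gamma_0^4}{\omega_\lambda\omega_c^2}<2\pi\times0.11\ \text{MHz}\times\left(\frac{T}{7\ \text{mK}}\right)^2 .\tag{5}$$

Here $\gamma_0$ is evaluated at 1 kV/cm, and $\omega_\lambda=2\pi\times69$ MHz is the frequency of a ripplon with wave number $2/\lambda$. The expansion parameter is $\gamma_0/\Delta\approx0.03$ at 7 mK. The bound is more than 500 times below the lowest measured decoherence rate.

The protection also helps if stray charges caused the measured width. Uniform fields and isotropic changes of curvature leave the splitting exactly unchanged. Suppose that all 61 MHz came from slow, purely anisotropic curvature noise, and that the same noise acts here. The residual width is then 1.9 MHz (S5).

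Both states are excited orbitals and can decay, so $\Gamma_2=1/T_1+\Gamma_\varphi$. Taking $T_1=0.76\ \mu$s for each and ripplon-limited dephasing gives $\Gamma_2/2\pi\leq0.32$ MHz. Table I lists the resulting figures. A smaller device would also help the dipole transition, so we compare the two at equal height.

**Table I. Predicted coupling and cooperativity for $\kappa/2\pi=23$ MHz.** The $p$-pair columns use Eq. (4) and $\Gamma_2/2\pi=0.32$ MHz. The dipole columns use ideal half-plane electrodes and $\Gamma_2/2\pi=61$ MHz. The last row has the same dipole field strength as the device of Ref. [4].

| $d$ (nm) | $p$ pair: $g/2\pi$ (MHz) | $g/\Gamma_2$ | $\mathcal C$ | Dipole: $g/2\pi$ (MHz) | $g/\Gamma_2$ | $\mathcal C$ |
|---|---|---|---|---|---|---|
| 120 | 137 | 430 | 10,200 | 658 | 11 | 1,230 |
| 200 | 56 | 175 | 1,700 | 395 | 6.5 | 445 |
| 300 | 26 | 81 | 370 | 263 | 4.3 | 200 |
| 700 | 4.9 | 15 | 13 | 113 | 1.8 | 36 |

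At $d=120$ nm the cooperativity is about 300 times the measured value, and $g/\Gamma_2$ is 40 times that of a dipole transition at the same height. The vacuum Rabi peaks are split by 274 MHz and have half-widths of 6 MHz, now set almost entirely by the resonator (S6). At $d=700$ nm, however, the weaker quadrupole coupling outweighs the narrower line. The gain in cooperativity requires a shallower device.

These predictions rest on assumptions that only an experiment can test. Electron transport has been demonstrated in channels 200 nm deep [11], and nanowire resonators have kept quality factors of $3\times10^4$ in a 0.35 T perpendicular field [12]. Nearby electrodes may nevertheless add loss, surface noise and static disorder, which we have not calculated. We have also not derived $T_1$. If it were ten times shorter, $\mathcal C$ at 120 nm would be $1.5\times10^3$. The alternative of lowering $E_\perp$ until $\bar W\ll1$ [6] would keep the larger dipole coupling. It calls for fields of order 100 V/cm, and removes neither the polarization coupling nor charge noise.

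In conclusion, the dephasing that limits strong coupling on helium depends on which transition is used. Between counter-circulating orbits its leading order vanishes, and the remaining ripplon contribution lies below the measured relaxation rate. Further reductions in resonator loss, which gain little for the present dipole transition, would then directly improve coherent exchange between one electron and one photon.

---

# Supplementary Materials

## Materials and Methods

### Electrodes and trap

We treat the electrodes as a gapless conducting plane and neglect the 6% dielectric contrast of helium. A disk of radius $R$ at voltage $V$ produces the axial potential $V[1-z/(z^2+R^2)^{1/2}]$. If $E_0$ is its field at the electron, Laplace's equation gives

$$m_e\omega_0^2=\frac{3eE_0d}{2(d^2+R^2)} .$$

For $d=120$ nm and $R=5d$, our trap frequency requires $E_0=266$ V/cm. The image charge in the plane adds 250 V/cm, so $E_\perp$ is below the benchmark. The quartic term in $U$ is about 1% of the quadratic term at the rms orbit radius. A cover electrode can adjust $E_\perp$ without changing $U$.

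### Orbital states

For $U=m_e\omega_0^2r^2/2$, Eq. (2) separates into the two Fock–Darwin modes,

$$H_e=\hbar\omega_+b_+^\dagger b_++\hbar\omega_-b_-^\dagger b_-+\text{const},\qquad x+iy=\lambda(b_+^\dagger+b_-),$$

with $\omega_\pm=\Omega\pm\omega_c/2$. In the number basis $|n_+,n_-\rangle$, the pair is $|+\rangle=|1,0\rangle$ and $|-\rangle=|0,1\rangle$. Their common density is proportional to $r^2e^{-r^2/\lambda^2}$, so $\langle r^2\rangle=2\lambda^2$ and $\langle r^4\rangle=6\lambda^4$.

Our choice $\Omega=7\omega_c/6$ gives $\omega_-=2\omega_c/3$ and $\omega_+=5\omega_-/2$. Every level spacing is then a multiple of $\omega_-/2=\Delta$, and neither state of the pair is degenerate with another.

### Coupling to ripplons

We use the standard model [6,13],

$$H_{\rm int}=\sum_{\mathbf q}u_q\,e^{i\mathbf q\cdot\mathbf r}(\beta_{\mathbf q}+\beta_{-\mathbf q}^\dagger),\qquad u_q^2=\frac{\hbar qV_q^2}{2\rho\omega_qS},\qquad\omega_q^2=\frac{\sigma q^3}{\rho},$$

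$$V_q=eE_\perp+\Lambda\left\langle\frac{1-qzK_1(qz)}{z^2}\right\rangle_z .\tag{S1}$$

Here $\beta_{\mathbf q}$ annihilates a ripplon, $S$ is the surface area, $\sigma=3.54\times10^{-4}$ N/m, $\rho=145$ kg/m$^3$ and $\Lambda=0.010$ eV nm. The average is over the usual variational state $ze^{-z/b}$ of motion normal to the surface. For $E_\perp\leq1$ kV/cm it has $\langle1/z\rangle^{-1}=b>5$ nm.

We label ripplons by $s=q^2\lambda^2/4$, so that $\omega_q=\omega_\lambda s^{3/4}$. Those that matter have $s\sim1$ and $qd\gtrsim5$, which justifies the deep-fluid dispersion. The model omits momentum-dependent couplings. They change the cyclotron frequency by a fraction of order the thermal mean-square surface slope, which is below $10^{-6}$.

## Supplementary Text

### S1. Pairs of states with equal density

Let $U(r)$ be smooth and write an eigenstate of Eq. (2) as $F(r)e^{im\theta}$, with $F$ real. The radial equation is

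$$\left[-\frac{\hbar^2}{2m_e}\left(\partial_r^2+\frac{\partial_r}{r}-\frac{m^2}{r^2}\right)+U+\frac{m_e\omega_c^2r^2}{8}\right]F=\left(E-\frac{m\hbar\omega_c}{2}\right)F .$$

The operator on the left is even in $m$. This proves Eq. (3) and the splitting $\hbar\omega_c$.

Conversely, suppose two distinct eigenstates with angular momenta $m$ and $m'$ have equal densities. Near the origin $F\propto r^{|m|}$, so $|m'|=|m|$. The radial functions then agree up to sign near the origin. They must have the same radial eigenvalue, and hence agree everywhere. Since the states are distinct, $m'=-m$. The change in angular momentum is even, so the transition is dipole-forbidden.

### S2. Electron–photon coupling energy

The resonator arms are held at $\pm\hat V/2$, with $\hat V=V_0(\hat a+\hat a^\dagger)$. Each has capacitance $C_r=5.8$ fF [4], and we keep this total fixed. The differential mode has effective capacitance $C_r/2$, so $V_0=(\hbar\omega_r/C_r)^{1/2}=28.6\ \mu$V.

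This is smaller by $\sqrt2$ than the voltage quoted in Ref. [4]. With that paper's field length $\ell=2.2\ \mu$m and zero-point amplitude $l=36$ nm, it gives $g/2\pi=113$ MHz, close to their measurement. Two half planes have $\ell=\pi d$, so the dipole entries in Table I are $g=eV_0l/\pi\hbar d$.

For quadrants the boundary potential is $(\hat V/2)\,\mathrm{sgn}(\cos2\theta)$. Only its harmonic $(2\hat V/\pi)\cos2\theta$ connects $|-\rangle$ to $|+\rangle$. If $\vartheta$ is the polar angle from the surface normal, $\tan^2(\vartheta/2)\cos2\theta$ solves Laplace's equation and equals $\cos2\theta$ on the plane. At the height of the electron this harmonic is therefore

$$\frac{2\hat V}{\pi}f(t)\cos2\theta,\qquad f(t)=\frac{t}{(1+\sqrt{1+t})^2},\qquad t=\frac{r^2}{d^2}.$$

The angular matrix element is $1/2$, so $\hbar g=eV_0\langle f\rangle/\pi$. Using $\sqrt{1+t}\leq1+t/2$ and then the Cauchy–Schwarz inequality,

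$$\langle f\rangle\geq\left\langle\frac{t}{4+2t}\right\rangle\geq\frac{\langle t\rangle^2}{4\langle t\rangle+2\langle t^2\rangle}=\frac{\lambda^2}{2d^2+3\lambda^2}.$$

This is Eq. (4), with $eV_0/\pi h=2.20$ GHz.

Equation (4) and Table I assume unbounded quadrants. In the Poisson integral, an annulus of radius $r'$ contributes to the quadrupole field with weight $r'^3(r'^2+d^2)^{-7/2}$. The region beyond $R$ carries a fraction at most $\tfrac52(d/R)^3$ of the total, or 2% for $R=5d$.

### S3. Two-ripplon scattering amplitude

A one-ripplon transition out of either state needs $\omega_q\geq\Delta$, or $s>110$. Its probability contains the factor $e^{-2s}$ and is negligible. Dephasing then comes from elastic scattering $\mathbf q\to\mathbf q'$, at the golden-rule rate [14]

$$\Gamma_\varphi=\frac{\pi}{\hbar^2}\sum_{\mathbf q,\mathbf q'}|T_+-T_-|^2\,\bar n(\bar n+1)\,\delta(\omega_q-\omega_{q'}),\tag{S2}$$

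where $\bar n$ is the Bose occupation. Any direct two-ripplon potential cancels from $T_+-T_-$ by Eq. (3). What remains is the second order in $H_{\rm int}$:

$$T_\pm=u_q^2\sum_k w_k^\pm\left[\frac{e^{-ij\phi}}{E_\pm-E_k+\hbar\omega_q}+\frac{e^{ij\phi}}{E_\pm-E_k-\hbar\omega_q}\right].$$

Here $w_k^\pm=|\langle k|e^{i\mathbf q\cdot\mathbf r}|\pm\rangle|^2$, $\phi$ is the scattering angle, and $j\hbar$ is the angular momentum transferred to reach state $k$.

The terms with $k$ equal to the initial state cancel. In the others we drop $\hbar\omega_q$ from the denominators. The first correction is imaginary, so this changes the rate only at relative order $(\omega_q/\Delta)^2$, below 1% for the relevant ripplons.

The operator $e^{i\mathbf q\cdot\mathbf r}$ displaces each mode by an amplitude of modulus $\sqrt s$. For one mode, the generating function of the change in occupation is

- $e^{s(z-1)}$ from the state $|0\rangle$,
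- $e^{s(z-1)}[1+s(z+z^{-1}-2)]$ from the state $|1\rangle$.

Let $D_{\mu\nu}$ be the difference between the probabilities for $|+\rangle$ and $|-\rangle$ to change $(n_+,n_-)$ by $(\mu,\nu)$. Then

$$\sum_{\mu,\nu}D_{\mu\nu}z_+^\mu z_-^\nu=s\,e^{s(z_++z_--2)}\left(z_++z_+^{-1}-z_--z_-^{-1}\right).$$

Put $p_\mu=s^\mu/\mu!$, with $p_\mu=0$ for $\mu<0$. The identity $sp_{\mu-1}=\mu p_\mu$ gives

$$D_{\mu\nu}=j\,e^{-2s}(p_\mu p_\nu-p_{\mu+1}p_{\nu+1}),\qquad j=\mu-\nu.\tag{S3}$$

The energy transferred is $\hbar(\Omega N+\omega_cj/2)$, where $N=\mu+\nu$. Write $T_+-T_-=u_q^2M/\hbar$. Pairing $(\mu,\nu)$ with $(\nu,\mu)$, for which $D$ changes sign, we obtain

$$M=2\omega_c\sum_{\mu>\nu}j\,D_{\mu\nu}\,h_j(N)\cos j\phi,\qquad h_j(N)=\frac{1}{\Omega^2N^2-\omega_c^2j^2/4}.$$

Inserting Eq. (S3) and shifting both indices in its second term gives the complete amplitude,

$$M=\frac{2e^{-2s}}{\omega_c}\sum_{\mu>\nu\geq0}c_{\mu\nu}\frac{s^N}{\mu!\,\nu!}\cos j\phi,\qquad c_{\mu\nu}=\omega_c^2j^2\,[h_j(N)-h_j(N-2)].\tag{S4}$$

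There are two independent checks. First, $c_{10}=0$, as required because a uniform force cannot shift the splitting. Second, $c_{20}=4\Omega^2/\omega_0^2$. For a static potential $U_0\cos qx$ with $q\lambda\ll1$, this gives a frequency shift $U_0^2q^4/8m_e^2\omega_0^2\omega_c$, in agreement with the exact result (S7) below.

### S4. Bound on the dephasing rate

The dispersion relation gives $\sum_{\mathbf q}u_q^2\,\delta(\omega-\omega_q)=\hbar V_q^2/6\pi\sigma$. Equation (S2) becomes

$$\Gamma_\varphi=\frac{1}{36\pi\hbar^2\sigma^2}\int_0^\infty d\omega\,V_q^4\,\bar n(\bar n+1)\,\overline{M^2},$$

where the bar over $M^2$ denotes the average over $\phi$.

#### Reduction to one integral

Since $\sqrt y\,K_0(y)<0.8$ for all $y>0$,

$$0\leq1-xK_1(x)=\int_0^xyK_0(y)\,dy\leq\tfrac{8}{15}x^{3/2}.$$

The polarization term in Eq. (S1) is thus at most $\tfrac{8}{15}\Lambda q^{3/2}b^{-1/2}$. For $0\leq E_\perp\leq E_*=1$ kV/cm this gives

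$$0\leq V_q\leq eE_*v(s),\qquad v(s)=1+0.21s^{3/4}.$$

We now use $\bar n(\bar n+1)\leq(k_BT/\hbar\omega)^2$, substitute $\omega=\omega_\lambda s^{3/4}$, and eliminate $E_*$ with Eq. (1):

$$\Gamma_\varphi\leq\frac{64\pi}{27}\,\frac{\gamma_0^4}{\omega_\lambda\omega_c^2}\,\|M\|^2,\qquad\|M\|^2=\omega_c^2\int_0^\infty ds\,s^{-7/4}v^4\,\overline{M^2}.\tag{S5}$$

Let $M_N$ collect the terms of Eq. (S4) with $\mu+\nu=N$. For $v=1$ its squared norm is

$$A_N^2=2I_N\sum_{\substack{\mu>\nu\geq0\\ \mu+\nu=N}}\frac{c_{\mu\nu}^2}{(\mu!\,\nu!)^2},\qquad I_N=\frac{\Gamma(2N-3/4)}{4^{\,2N-3/4}}.$$

Under the weight $s^{2N-7/4}e^{-4s}$, the mean of $s^3$ is at most $(N/2+1/16)^3$. Minkowski's inequality in $L^4$ therefore gives

$$\|M_N\|\leq Q_NA_N,\qquad Q_N=\left[1+0.21\,(N/2+1/16)^{3/4}\right]^2 .$$

#### Lowest terms

For $\Omega=7\omega_c/6$ we have $\omega_c^2h_j(N)=36/(49N^2-9j^2)$. The values are listed below, with $A_N$ and $Q_N$ rounded up.

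| $N$ | Coefficients | $I_N$ | $A_N$ | $Q_N$ |
|---|---|---|---|---|
| 2 | $c_{20}=4.9$ | 0.02817 | 0.582 | 1.49 |
| 3 | $c_{30}=11.025$, $c_{21}=-0.817$ | 0.02431 | 0.416 | 1.68 |
| 4 | $c_{40}=-10.18$, $c_{31}=-0.707$ | 0.04986 | 0.140 | 1.86 |

Terms with different $j$ are orthogonal. Only $c_{20}$ and $c_{31}$ share a value of $j$, and their cross term is negative. Hence

$$\|M_2+M_3+M_4\|\leq\Big(\sum_{N=2}^4Q_N^2A_N^2\Big)^{1/2}<1.145 .$$

#### Remaining terms

For $N\geq5$, both factors $h_j$ in

$$c_{\mu\nu}=-4(N-1)\,\omega_c^2\Omega^2j^2\,h_j(N)\,h_j(N-2)$$

are positive and increase with $j\leq N$. It follows that

$$|c_{\mu\nu}|\leq\frac{j^2}{N^2}|c_{N0}|,\qquad|c_{N0}|=\frac{44.1\,(N-1)}{(2N-7)(5N-7)}\leq\frac{16.4}{N}.$$

Writing $j^2=N^2-4\mu\nu$ and applying Vandermonde's identity gives

$$\sum_{\mu=0}^Nj^4\binom N\mu^2=\binom{2N}{N}\frac{N^3(3N-4)}{(2N-1)(2N-3)}\leq N^2\binom{2N}{N}.$$

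Therefore $A_N^2\leq c_{N0}^2R_N/N^2$, where $R_N=I_N(2N)!/(N!)^4$.

The bound $I_{N+1}/I_N\leq N^2/4$ shows that $N^2R_N$ decreases with $N$. Its value at $N=5$ is below 0.0816, so $A_N\leq4.7/N^3$.

For $N\geq5$ we also have $Q_N\leq1+0.255N^{3/4}+0.0162N^{3/2}$. Convexity gives $\sum_{N\geq5}N^{-p}\leq4.5^{1-p}/(p-1)$ for $p>1$, and so

$$\sum_{N\geq5}\|M_N\|\leq4.7\,(0.0247+0.0312+0.0153)<0.335 .$$

Combining the two parts,

$$\|M\|^2<(1.145+0.335)^2<2.2 .\tag{S6}$$

Equations (S5) and (S6) give Eq. (5). With $\gamma_0/2\pi=69.0$ MHz and $\omega_\lambda/2\pi=69.1$ MHz, the bound is $\Gamma_\varphi/2\pi\leq0.105$ MHz. Adding $1/2\pi T_1=0.21$ MHz gives the value of $\Gamma_2$ used in Table I.

### S5. Charge noise and static distortions

Distant charges add linear and quadratic terms to the trap. Linear terms only move its center. Let $\omega_x$ and $\omega_y$ be the principal trap frequencies after the quadratic terms are added. The normal modes satisfy

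$$\omega^4-(\omega_x^2+\omega_y^2+\omega_c^2)\,\omega^2+\omega_x^2\omega_y^2=0 .$$

The sum and product of the roots give

$$(\omega_+-\omega_-)^2=\omega_c^2+(\omega_x-\omega_y)^2 ,\tag{S7}$$

a planar analogue of the Penning-trap invariance theorem [15]. Its weak-anisotropy form appears in Ref. [7].

Only the traceless part of the curvature noise affects Eq. (S7) at leading order. Take its two components $k_1$ and $k_2$ to be slow, independent Gaussian variables of equal variance. If they give a dipole transition at $\omega_r=\omega_c$ an rms width $\gamma$, that variance is $(2m_e\omega_c\gamma)^2$.

The splitting of the pair then shifts by $(k_1^2+k_2^2)/2m_e^2\omega_0^2\omega_c$. This shift is exponentially distributed, with mean and standard deviation

$$\frac{4\gamma^2\omega_c}{\omega_0^2}=\frac{3.6\,\gamma^2}{\omega_c}.$$

For $\gamma/2\pi=61$ MHz it is $2\pi\times1.9$ MHz. Adding this width to $\Gamma_2$ leaves $\mathcal C\approx1.5\times10^3$ at $d=120$ nm.

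Equation (S7) also provides a tuning procedure. Static ellipticity is removed by adjusting two trimming voltages until the splitting is smallest. A remaining distortion that mixes in other states with amplitude $\epsilon$ makes the two densities differ at order $\epsilon$, and restores a first-order width of order $\epsilon\gamma_0$. Magnetic noise is not suppressed, and shifts the line by 28 kHz per $\mu$T.

### S6. State preparation and resonator transmission

Near the center of the dot the resonator potential is proportional to

$$x^2-y^2=\frac{\lambda^2}{2}\left[(b_+^\dagger+b_-)^2+\text{h.c.}\right].$$

Its resonant part gives the interaction $\hbar g\,(\hat a\,b_+^\dagger b_-+\text{h.c.})$, which conserves $n_++n_-$. On the pair this is the Jaynes–Cummings interaction.

The nearest omitted process absorbs a photon and takes $|0,1\rangle$ to $|0,3\rangle$. Its matrix element is about $\sqrt{3/2}\,g$ and its detuning is $\Delta$. It admixes a probability of 0.5% and shifts the resonance by about 12 MHz, which can be offset with $B$. Ripplons also modulate $g$ by a fraction of order $\gamma_0/\Delta$. By parity this coupling vanishes as $q^2$ at long wavelengths, so at leading order it produces weak sidebands rather than a linewidth [6].

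For an electron prepared in $|-\rangle$ and probed weakly for a time short compared with $T_1$, input–output theory gives

$$S_{21}(\omega)\propto\left[\frac\kappa2+i(\omega_r-\omega)+\frac{g^2}{\Gamma_2+i(\omega_c-\omega)}\right]^{-1}.$$

On resonance the peaks lie at $\omega_r\pm g$, with half-width $\kappa/4+\Gamma_2/2$. Since $T_1$ is about $100/\kappa$, there is time to resolve them.

A short dipole pulse at $\omega_-$, applied to a trimming electrode, prepares a coherent state that contains $|-\rangle$ with probability up to $1/e$. A component with $n_-$ quanta has peaks near $\omega_r\pm g\sqrt{n_-}$. For $d=120$ nm the one- and two-quantum peaks are separated by about 57 MHz, more than twice $\kappa/2\pi$. The vacuum Rabi doublet can therefore be identified, and used to herald $|-\rangle$, without any anharmonicity.
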